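\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\ep}{\epsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Av}{Av}

\numberwithin{equation}{section}

\title[Emergence of solitary waves for magma equations]{Rigidity and emergence of solitary waves for magma equations in dimension two and higher}
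\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large solutions of the magma equation, a model for the ascent of melt through compacting rock. When the bulk viscosity is inversely proportional to the porosity, we prove that a solution can carry energy faster than the linear waves only by forming radially symmetric solitary waves. Every persistent fast structure approaches the family of solitary waves along a set of times of density one, and along all times if it is isolated. This holds for all smooth solutions in dimension two, and in dimension three for those whose porosity is bounded above and away from zero. The main step is a Liouville theorem which needs no smallness, symmetry or spectral assumption. A version of it holds for all exponents and in every dimension greater than one.
\end{abstract}

\maketitle

\section{Introduction}

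Partially molten rock in the Earth's mantle is modeled as a pair of viscous phases: a melt which obeys Darcy's law, and a matrix which compacts and dilates around it \cite{McK,SS84}. In simulations of these models, an excess of melt breaks up into radially symmetric solitary waves, which rise ahead of a dispersive wake \cite{SS86,BL,WS}. It has not been explained why these waves should appear, and no other coherent structures. For physical exponents, neither an inverse scattering transform nor a variational formulation is available \cite{SW}. In this work we give an explanation, for solutions of any size, in the region above the wake.

\subsection{The Scalar Magma Equation}

If the melt fraction is small and the matrix is not sheared, the rescaled porosity $\phi>0$ satisfies
\begin{equation}\label{magma}
\phi_t+\partial_z(\phi^n)-\nabla\cdot\big(\phi^n\nabla(\phi^{-m}\phi_t)\big)=0,
\qquad x=(y,z)\in\R^{d-1}\times\R,
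\end{equation}
with $\phi\to1$ as $|x|\to\infty$. The permeability is $\phi^n$ and the bulk viscosity is $\phi^{-m}$, with $n\in[2,3]$ and $m\in[0,1]$ in applications. The usual choices are $m=0$ and $m=1$. The latter is suggested by homogenization \cite{SSW10}, and $(n,m)=(2,1)$ in the plane is a standard benchmark \cite{SS11}.

Put $\psi=\int_1^\phi r^{-m}\,dr$, and let $P=\psi_t$ be the compaction pressure. Then \eqref{magma} is the elliptic equation
\begin{equation}\label{ell}
\phi^mP-\nabla\cdot(\phi^n\nabla P)=-\partial_z(\phi^n).
\end{equation}
After division by $\phi^n$, it becomes
\begin{equation}\label{semi}
\begin{gathered}
(1-\Delta)P+n\psi_z=g,\\
g=(1-\phi^{m-n})P+n(1-\phi^{m-1})\psi_z+n\phi^{m-1}\nabla\psi\cdot\nabla P.
\end{gathered}
\end{equation}

\subsection{Properties of the Scalar Equation}

Linear waves have frequency $n\xi_d/(1+|\xi|^2)$, so their vertical group velocity is at most $n$. We call a speed \emph{fast} if it exceeds $n$.

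When $m=1$ and $n>1$ there is more structure. Now $\psi=\log\phi$. Set
\[
h(\psi)=\frac{1-e^{-(n-1)\psi}}{n-1},\qquad q=\tfrac n2|\nabla\psi|^2+\psi-h(\psi)\ge0.
\]
Then \eqref{semi} reads
\begin{equation}\label{Weq}
W_t+n\psi_z=0,\qquad W=(1-\Delta)\psi-q.
\end{equation}
The energy density $\En=\frac n2|\nabla\psi|^2+V(\psi)$, where $V=\phi-1-h$, equals $\phi-1-W-\Delta\psi$. Therefore
\begin{equation}\label{energy}
\En_t+\nabla\cdot J=0,\qquad J=F\eb_d-(\phi^n-1)\nabla P,\qquad F=\phi^n-1-n\psi.
\end{equation}
The energy $E=\int\En\,dx$ is the conserved quantity of \cite{SSW07}. For $m=1$, a \emph{solitary wave} of speed $c$ will mean a solution $\Psi(x-x_0-ct\eb_d)$ with $\Psi$ smooth, positive, radially decreasing and exponentially decaying.

The published theory is largely one dimensional. Simpson, Spiegelman and Weinstein \cite{SSW07} proved well-posedness on the line, and Simpson and Weinstein \cite{SW} proved that small solitary waves are asymptotically stable there. For $d\ge2$ and $m=0$, Ambrose, Simpson, Wright and Yang \cite{ASWY} proved local well-posedness and constructed radial traveling waves. Rough data are treated in \cite{BBK}. We know of no published result on the long time behavior of large solutions when $d\ge2$.

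\subsection{Main Results}

Write $\psi^{t,x}=\psi(t+\cdot,x+\cdot)$. Convergence and neighborhoods of functions of time and space refer to the topology of $C_{\rm loc}(\R;L^2_{\rm loc}(\R^d))$.

\begin{theorem}\label{t:main}
Let $m=1$, $\beta>n>1$, and let $\psi\in C^1([0,\infty);H^3(\R^d))$ be a solution. Assume that $d=2$, or that $d=3$ and $\psi$ is bounded.
\begin{enumerate}
\item Suppose that $\limsup_{t\to\infty}\int_{z>\beta_1t}\En\,dx>0$ for some $\beta_1>\beta$. Then there is a solitary wave $\psi_*$ of speed $c>\beta$ such that, for every neighborhood $O$ of $\psi_*$, the set
\[
\{t>0:\ \psi^{t,x}\in O\text{ for some $x$ with }z\ge\beta t\}
\]
has positive upper density.
\item Let $\Gamma:[0,\infty)\to\R^d$ be Lipschitz with $\Gamma_d'\ge\beta$, and suppose that for some $R$,
\[
\liminf_{t\to\infty}\|\psi(t)\|_{L^2(|x-\Gamma(t)|<R)}>0.
\]
Then there is a set $\mathcal G\subset[0,\infty)$ of density one such that every sequence $t_k\to\infty$ in $\mathcal G$ has a subsequence along which $\psi^{t_k,\Gamma(t_k)}$ converges to a solitary wave of speed at least $\beta$.
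\item There is $\varepsilon_0>0$, depending only on $n,\beta,E$ and, if $d=3$, on $\sup|\psi|$, with the following property. Suppose in {\rm(2)} that, for all large $t$, $\|\psi(t)\|_{L^2(B)}<\varepsilon_0$ for every unit cube $B$ at distance at least $R$ from $\Gamma(t)$. Then one may take $\mathcal G=[0,\infty)$.
\end{enumerate}
\end{theorem}

When $d=2$, all data in $H^3$ give such a solution (Remark \ref{r:global}). Part (1) is thus an unconditional alternative for planar data of any size: either no energy outruns the linear waves, or solitary waves appear. Part (3) has the form of an asymptotic stability theorem, although the solution is not assumed to be near a solitary wave.

The proof rests on a Liouville theorem. Call a solution defined for all $t\in\R$ \emph{coherent with velocity $v\in\R^d$} if
\begin{equation}\label{coherent}
\lim_{t\to\pm\infty}\int_{|x-vt|>\ep|t|}\En\,dx=0\qquad\text{for every }\ep>0.
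\end{equation}
This allows breathers, wandering structures, and clusters which separate sublinearly. The class $\cX$ below, defined in Section \ref{s:ell}, consists of the limits of solutions as in Theorem \ref{t:main}.

\begin{theorem}\label{t:coh}
Let $m=1$, $n>1$ and $d\in\{2,3\}$. If $\psi\in\cX$ is nonzero and coherent with velocity $v$, and $v_d>n$, then $\psi$ is a solitary wave.
\end{theorem}

Under a uniform localization hypothesis, the argument applies to all exponents, including the case $m=0$ of \cite{ASWY}.

\begin{theorem}\label{t:bdd}
Let $d\ge2$, $m\in\R$ and $c>n>0$. Let $\phi$ be a smooth solution of \eqref{magma} on $\R\times\R^d$, with $\inf\phi>0$ and all derivatives bounded. If $|\phi-1|\le Ce^{-\delta|x-ct\eb_d|}$ for some $\delta>0$, then $\phi(t,x)=\phi(0,x-ct\eb_d)$.
\end{theorem}

The passage from a Liouville theorem to asymptotics, and the monotonicity formula that we use for it, follow Martel and Merle \cite{MM}. For the Zakharov--Kuznetsov equation, which is the long wave limit of \eqref{magma}, this program was carried out in \cite{CMPS,FHRY}. Those Liouville theorems concern solutions near a soliton, and depend on a spectral property of the soliton. For large solutions of other non-integrable equations, see the compact attractor of Tao \cite{Tao} and the sequential soliton resolution of \cite{DJKM}. Our use of the sign of $q$ is in the spirit of Mu\~noz and Ponce \cite{MP}.

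The rigidity mechanism comes from the theory of embedded eigenvalues. A solution which does not radiate has a source whose Fourier transform vanishes on the real characteristic variety. If the complex variety is connected, the source vanishes on all of it, and the solution decays faster than expected; see Kuchment and Vainberg \cite{KV}. One then iterates, as in \cite{FH}. For \eqref{magma} this fails in the usual tube domains, because the varieties of high temporal frequency are disconnected there. We replace tubes by domains which are invariant under complex rotations, and we use Hartogs' theorem to handle all temporal frequencies at once.

\subsection{Outline}

In Section \ref{s:loc}, we show that fast coherent solutions are smooth and exponentially localized. Theorems \ref{t:coh} and \ref{t:bdd} are proved in Section \ref{s:rig}, and Theorem \ref{t:main} in Section \ref{s:long}. Section \ref{s:disc} describes what remains open.

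\section{Localization}\label{s:loc}

In this section $m=1$, $n>1$ and $d\in\{2,3\}$. We write $\jt=1+|t|$, and $B$ denotes a unit cube.

\subsection{Elliptic Estimates}\label{s:ell}

Fix $E_0$, and fix $M$ if $d=3$. A \emph{state} is a function $\psi\in H^1(\R^d)$ with $E\le E_0$, and with $|\psi|\le M$ if $d=3$. Constants may depend on $n,E_0,M$.

Since $V\ge C^{-1}\psi^2$, states are bounded in $H^1$. Trudinger's inequality \cite{Tru} when $d=2$, and the bound $M$ when $d=3$, give
\begin{equation}\label{trud}
\int_Be^{p|\psi|}\le C_p\quad(p<\infty),\qquad
\|\psi e^{C|\psi|}\|_{L^6(B)}\le C'\|\psi\|_{H^1(B)}.
\end{equation}
It follows that
\begin{equation}\label{equiv}
\int_B\En\asymp\int_Bq\asymp\|\psi\|_{H^1(B)}^2,\qquad
\int_BF\le\big(n+C\|\psi\|_{L^2(B)}\big)\int_B\En.
\end{equation}
For the lower bound on $\int_Bq$, use Poincar\'e's inequality, and Jensen's inequality for the convex function $\psi-h$. For the last bound, use $|F-nV|\le C|\psi|^3e^{C|\psi|}$.

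A \emph{classical solution} is a solution in $C^1(I;H^3)$ whose values are states. Let $\cX$ be the set of limits of classical solutions defined on intervals which exhaust $\R$. Put
\[
D=\phi P^2+\phi^n|\nabla P|^2,\qquad K=P\big((\phi^n-1)\eb_d-\phi^n\nabla P\big).
\]

\begin{lemma}\label{l:ell}
Let $\psi$ be a classical solution or an element of $\cX$. Then \eqref{ell}, \eqref{Weq} and \eqref{energy} hold weakly, $E$ is conserved, and the following hold for almost every $t$.
\begin{enumerate}
\item If $\chi$ is bounded and Lipschitz, then
\[
\int\chi J_d=\int\chi(F-D)+\int\nabla\chi\cdot K.
\]
\item There is $\delta_0>0$ such that, if also $\chi>0$ and $|\nabla\chi|\le\delta_0\chi$, then
\[
\int\chi(D+|J|+|K|)\le C\int\chi\En.
\]
Moreover $\|P\|_{W^{1,3/2}(B)}^2\le C\int_BD$.
\item $\|P\|_{W^{1,p}(B)}+\|\phi^n\nabla P\|_{L^p(B)}\le C$, for some $p>2$ if $d=2$, and for $p=2$ if $d=3$.
\end{enumerate}
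\end{lemma}

\begin{proof}
First let $\psi$ be classical. Testing \eqref{ell} with $\chi P$ gives (1). H\"older's inequality and \eqref{trud} give the bound for $P$ in $W^{1,3/2}(B)\subset L^3(B)$. Hence $\int_B\phi^nP^2\le C\int_BD$ and $\int_B(|J|+|K|)\le C\int_B(D+\En)$. Since
\[
F-J_d=(\phi^n-1)P_z\le\tfrac12D+\tfrac12\phi^{-n}(\phi^n-1)^2,
\]
item (1) yields $\int\chi D\le(\frac12+C\delta_0)\int\chi D+C\int\chi\En$. This proves (2), and also (3) when $d=3$.

Let $d=2$, and let $\Av_r$ denote the average over a disc of radius $r\le2$ with a fixed center. Put $G=\phi^{n/2}|\nabla P|$ and $\lambda=\exp(n\Av_{2r}\psi)$. Trudinger's inequality is scale invariant, so $\Av_{2r}(\phi^n/\lambda)^{\pm p}\le C_p$. Test \eqref{ell} with $\zeta^2(P-\Av_{2r}P)$, where $\zeta$ is a cutoff. This gives
\[
\Av_rG^2\le Cr^{-2}\Av_{2r}\big(\phi^n|P-\Av_{2r}P|^2\big)+C\Av_{2r}(\phi^n+\phi^{2-n}P^2).
\]
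By the H\"older and Sobolev--Poincar\'e inequalities, the first term on the right is at most
\[
C\lambda\big(\Av_{2r}|\nabla P|^{4/3}\big)^{3/2}\le C\big(\Av_{2r}G^{3/2}\big)^{4/3}.
\]
The function in the second term is bounded in every $L^p(B)$, $p<\infty$, because $P$ is bounded in $W^{1,p}(B)$ for every $p<2$. Gehring's lemma \cite[Chapter V]{Gia} bounds $G$ in $L^p(B)$ for some $p>2$. With \eqref{trud}, this gives (3) for a smaller $p>2$.

Along a convergent sequence, all powers of $\phi$ converge in every $L^p_{\rm loc}$, $p<\infty$, and $P$ converges weakly. So elements of $\cX$ satisfy \eqref{ell}, (3), and $\int D\le C$. By (3), the products of $P$ and of $\phi^{-n}$ with a cutoff are admissible test functions in \eqref{ell}. The first gives (1) and (2) as before. The second gives \eqref{Weq}, and hence \eqref{energy}. Finally, $E$ is conserved because $J\in L^\infty_tL^1_x$.
\end{proof}

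\begin{lemma}\label{l:reg}
If $\psi$ is a locally bounded state and $W\in L^2$, then
\[
\|\psi\|_{H^2}+\|e^{|\psi|}\|_{L^\infty}\le C(1+\|W\|_{L^2})^2.
\]
If $\psi\in H^\sigma$ and $W\in H^{\sigma-3/2}$ with $\sigma\ge2$, then $\|\psi\|_{H^{\sigma+1/2}}$ is bounded by a polynomial in these two norms.
\end{lemma}

\begin{proof}
As $\psi$ is locally bounded, $w=e^{n\psi/2}-1$ is a weak solution of
\begin{equation}\label{weq}
\Delta w=\tfrac n2(w+1)\big(h(\psi)-W\big).
\end{equation}
By \eqref{trud}, the right side is bounded in $L^{7/4}(2B)$ by $C(\|\psi\|_{H^1(2B)}+\|W\|_{L^2(2B)})$. The same bound then holds for $\nabla w$ in $L^{21/5}(B)$, and for $\nabla\psi$ in $L^4(B)$. Summing over cubes, $\|\nabla\psi\|_{L^4}\le C(1+\|W\|_{L^2})$. The $H^2$ bound follows from $(1-\Delta)\psi=W+q$. The pointwise bound follows by estimating $e^{\pm\psi}$ in $W^{1,7/2}(B)\subset L^\infty(B)$.

For the last statement, $H^{\sigma-1}\cdot H^{\sigma-1}\subset H^{\sigma-3/2}$, and $e^{|\psi|}$ is bounded by a polynomial in $\|\psi\|_{H^2}$. So $q$ is polynomially bounded in $H^{\sigma-3/2}$.
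\end{proof}

\begin{remark}\label{r:global}
As in \cite{ASWY}, equation \eqref{ell} defines a locally Lipschitz vector field $\psi\mapsto P$ on $H^3$. If $d=2$, then \eqref{Weq} gives $\|W(t)\|_{L^2}\le C\jt$. Lemma \ref{l:reg} and \eqref{Weq} then bound $\psi$ successively in $H^2$, $H^{5/2}$ and $H^3$. So solutions are global.
\end{remark}

\subsection{Coherent Solutions}

\begin{lemma}\label{l:mono}
For each $\kappa>0$ there are $\delta,\varepsilon_0>0$ with the following property. Let $\Phi(r)=(1+e^{-\delta r})^{-1}$, let $\omega$ be a unit vector with $|\omega-\eb_d|\le\delta$, and let $\ell$ be Lipschitz with $\ell'\ge n+\kappa$. Then, for $\psi$ as in Lemma \ref{l:ell},
\[
\frac{d}{dt}\int\Phi(\omega\cdot x-\ell(t))\,\En\,dx\le C\sup_{x\in A(t)}e^{-\delta|\omega\cdot x-\ell(t)|},
\]
where $A(t)$ is the union of the unit cubes on which $\|\psi(t)\|_{L^2(B)}\ge\varepsilon_0$.
\end{lemma}

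\begin{proof}
The derivative is $\int\chi(\omega\cdot J-\ell'\En)$, where $\chi=\Phi'(\omega\cdot x-\ell)$ satisfies $|\nabla\chi|\le\delta\chi$. By Lemma \ref{l:ell}, $\int\chi\,\omega\cdot J\le\int\chi F+C\delta\int\chi\En$. If $\|\psi\|_{L^2(B)}<\varepsilon_0$, then \eqref{equiv} gives $\int_B\chi F\le(n+C\delta+C\varepsilon_0)\int_B\chi\En$. The remaining cubes of a tiling contribute at most $CE_0\sup_{A(t)}\chi$.
\end{proof}

\begin{proposition}\label{p:loc}
Let $\psi$ be as in Theorem \ref{t:coh}. Then $\psi$ is smooth, and there is $\delta>0$ such that, for every space-time derivative $\partial^\alpha$ and every $\ep>0$,
\begin{equation}\label{temp}
e^{|\psi|}+|\partial^\alpha\psi|\le C_\alpha\jt^{N_\alpha},\qquad
|\partial^\alpha\psi|\le C_{\alpha,\ep}\,e^{\ep|t|-\delta|x-vt|}.
\end{equation}
Moreover $v=c\eb_d$, where $c>n$.
\end{proposition}

\begin{proof}
Say that a function is \emph{localized} in a norm if its norm on the unit cube at $x$ is at most $C_\ep e^{\ep|t|-\delta|x-vt|}$, for some $\delta>0$ and all $\ep>0$.

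\emph{Decay.} Take $\kappa=(v_d-n)/3$, and take $\omega$ so close to $\eb_d$ that $\omega\cdot v\ge n+2\kappa$. By \eqref{coherent} and continuity in $L^2$, the set $A(t)$ lies in $|x-vt|\le C_\ep+\ep|t|$. Apply Lemma \ref{l:mono} on $(-\infty,t_0]$ with $\ell=\omega\cdot vt+R-\kappa(t-t_0)$. The weighted energy tends to $0$ as $t\to-\infty$. Apply it also on $[t_0,\infty)$ with $\ell=\omega\cdot vt-R-\kappa(t-t_0)$. Now the weighted energy tends to $E$ as $t\to\infty$. Together these give
\[
\int_{|\omega\cdot(x-vt_0)|>R}\En(t_0)\,dx\le C_\ep e^{\ep|t_0|-\delta R}.
\]
Using $d$ independent vectors $\omega$, we see that $\psi$ is localized in $H^1$.

\emph{Regularity.} By Lemma \ref{l:ell}(2), with $\chi=e^{-\delta_0|\cdot-x|}$, $P$ is localized in $L^2$. If $d=2$, interpolation with Lemma \ref{l:ell}(3) shows that $P$ is localized in $L^\infty$. So $\psi=\int_{-\infty}^tP\,d\tau$ is locally bounded, as it is by hypothesis if $d=3$. Next, $W(t)\to0$ in distributions as $t\to\pm\infty$, and therefore
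\begin{equation}\label{Wint}
W(t)=-n\int_{-\infty}^t\psi_z\,d\tau=n\int_t^\infty\psi_z\,d\tau.
\end{equation}
Use the first formula where $z\ge v_dt$ and the second where $z\le v_dt$. This shows that $W(0)\in L^2$, so $\|W(t)\|_{L^2}\le C\jt$ by \eqref{Weq}. By Lemma \ref{l:reg}, $\|\psi\|_{H^2}$ and $e^{|\psi|}$ grow at most polynomially.

Suppose that $\|\psi\|_{H^\sigma}$ grows at most polynomially, with $\sigma\ge2$. By interpolation $\psi$ is localized in $H^{\sigma-1/2}$. So $W(0)\in H^{\sigma-3/2}$ by \eqref{Wint}, and $\|W(t)\|_{H^{\sigma-3/2}}$ grows at most polynomially. By Lemma \ref{l:reg}, so does $\|\psi\|_{H^{\sigma+1/2}}$. This bounds all spatial derivatives. Time derivatives are bounded by differentiating \eqref{ell}, whose ellipticity constants are polynomial in $\jt$. The second estimate in \eqref{temp} follows by interpolation on unit space-time cubes.

\emph{Direction.} For small $\theta\in\R^d$, put
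\[
I_\theta(t)=\int e^{\theta\cdot x}W\,dx,\qquad q_\theta(t)=\int e^{\theta\cdot x}q\,dx,\qquad\Lambda=\frac{n\theta_d}{1-|\theta|^2}.
\]
By \eqref{Weq}, $I_\theta'=\Lambda(I_\theta+q_\theta)$. Also $|I_\theta|\le C_\ep e^{\ep|t|+\theta\cdot vt}$. Hence
\begin{equation}\label{Itheta}
I_\theta(0)=
\begin{cases}
\hphantom{-}\Lambda\int_{-\infty}^0e^{-\Lambda\tau}q_\theta(\tau)\,d\tau,&\theta\cdot v>\Lambda,\\[3pt]
-\Lambda\int_0^\infty e^{-\Lambda\tau}q_\theta(\tau)\,d\tau,&\theta\cdot v<\Lambda.
\end{cases}
\end{equation}
Suppose that $v$ is not vertical. Then $I_\theta(0)=0$ when $\theta_d=0$ and $\theta\cdot v\ne0$, and so $I_0(0)=0$. Thus $I_\theta(0)/\Lambda$ stays bounded as $\theta\to0$ along the positive vertical axis, where the first formula applies. By Fatou's lemma, $\int_{-\infty}^0\int q\,dx\,d\tau<\infty$. But $\int q\,dx\ge C^{-1}E>0$ for all $\tau$, by \eqref{equiv}.
\end{proof}

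\section{Rigidity}\label{s:rig}

We prove Theorems \ref{t:coh} and \ref{t:bdd} together, and refer to them as the \emph{coherent case} and the \emph{bounded case}. In the bounded case, let $\cT$ be the Fr\'echet algebra of smooth functions of $t\in\R$ with all derivatives bounded. In the coherent case, let $\cT$ consist of the smooth functions whose derivatives are $O(e^{\ep|t|})$ for every $\ep>0$.

We pass to the frame moving with velocity $c\eb_d$, and write $\cD=\partial_t-c\partial_z$ for the original time derivative. The goal is to show that $u=\partial_t\psi$ vanishes. By \eqref{semi}, $f=\psi$ solves
\begin{equation}\label{lin}
(1-\Delta)\cD f+nf_z=g.
\end{equation}
The function $u$ solves \eqref{lin} with source $g_t$.

\subsection{Continuation of the Fourier Transform}

Let $\hat f(t,\xi)=\int e^{-ix\cdot\xi}f\,dx$. For $\xi=(\eta,\xi_d)=X+i\theta\in\C^d$, put
\[
\rho=\xi\cdot\xi,\qquad\gamma=n/c,\qquad a_0=\sqrt{1-\gamma},\qquad s=\rho+a_0^2.
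\]
Equation \eqref{lin} becomes
\begin{equation}\label{ode}
\partial_t\hat f=i\Omega\hat f+\frac{\hat g}{1+\rho},\qquad
\Omega=\xi_d\Big(c-\frac{n}{1+\rho}\Big)=\frac{c\,\xi_d\,s}{s+\gamma}.
\end{equation}
If $\im\Omega\ne0$ and $\hat g\in\cT$, this has exactly one solution in $\cT$:
\begin{equation}\label{duh}
\hat f(t)=\frac1{1+\rho}\int_{\mp\infty}^te^{i\Omega(t-\tau)}\hat g(\tau)\,d\tau,\qquad\pm\im\Omega>0.
\end{equation}

Let $Z_a=\{\rho=-a^2\}$. This quadric is connected, since $d\ge2$. Away from $Z_{a_0}\cup Z_1$, the set $\Sigma=\{\im\Omega=0\}$ is the union of the \emph{leaves}
\[
L_k=\{\xi_d=k(1+\gamma/s)\},\qquad k\in\R.
\]
On the leaves, $d\Omega\ne0$. Indeed, if $\xi_d=0$ then $\partial_{\xi_d}\Omega=cs/(s+\gamma)$. If $\xi_d\neq0$ and $\eta\ne0$, then $\nabla_\eta\Omega\ne0$. If $\eta=0$, then at a critical point $\xi_d$ is a double root of the real cubic $c(\xi_d-k)(1+\xi_d^2)-n\xi_d$. So $\xi_d$ is real, but then $\partial_{\xi_d}\Omega\ge c-n$.

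For $0<a\le R\le\infty$, let
\[
U(a,R)=\{\re\rho>-a^2,\ |\theta|<R\}=\big\{|\theta|<\min\big(R,\sqrt{a^2+|X|^2}\big)\big\}.
\]
Let $\cA(a,R)$ be the set of $f$ such that $\hat f$ extends to a holomorphic $\cT$-valued function on $U(a,R)$, with $|\xi|^N\hat f$ bounded on $U(a',R')$ for all $N$, $a'<a$ and $R'<R$. We omit $R$ from the notation when $R=\infty$. These classes are closed under differentiation.

The domain $U(a,a)$ is a tube. By the Paley--Wiener theorem, $f\in\cA(a,a)$ exactly when each $e^{a'|x|}\partial^\alpha f(\cdot,x)$, $a'<a$, is bounded in $\cT$ uniformly in $x$. So $\psi\in\cA(a,a)$ for small $a$. This is \eqref{temp} in the coherent case, and follows by interpolation in the bounded case.

\begin{lemma}\label{l:prod}
If $f_j\in\cA(a_j,R_j)$ for $j=1,2$, then
\[
f_1f_2\in\cA\big(a_1+a_2,\ \min(R_1+a_2,R_2+a_1)\big).
\]
If $\psi\in\cA(a,R)$, then $\phi^r-1\in\cA(a,R)$ for all $r\in\R$, and the source in \eqref{semi} belongs to $\cA(2a,R+a)$.
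\end{lemma}

\begin{proof}
We may take the $R_j$ finite, and decrease all parameters slightly. Put $w_j(X)=\min(R_j,(a_j^2+|X|^2)^{1/2})$. By Minkowski's inequality,
\[
w_1(X-Y)+w_2(Y)\ge\min\big(\sqrt{(a_1+a_2)^2+|X|^2},\ R_1+a_2,\ R_2+a_1\big).
\]
Let $\xi=X+i\theta$, with $|\theta|$ less than the right side. Integrate the form $\hat f_1(\xi-\zeta)\hat f_2(\zeta)\,d\zeta$ over the Lipschitz contour
\[
\zeta=Y+i\theta\,\frac{w_2(Y)}{w_1(X-Y)+w_2(Y)},\qquad Y\in\R^d.
\]
On this contour $\zeta\in U(a_2,R_2)$ and $\xi-\zeta\in U(a_1,R_1)$. The integral therefore converges and decays rapidly in $X$. By Stokes' theorem, the contour may be held fixed while $\xi$ varies slightly. So the integral is holomorphic in $\xi$, and for real $\xi$ it is the convolution.

For the second statement, expand $\phi^r-1$ in powers of $\psi$ to order $N$. The polynomial part is in $\cA(a,R)$. The remainder is in $\cA(Na,Na)$; in the coherent case this uses the bound on $e^{|\psi|}$ in \eqref{temp}. For finite $R$, choose $Na\ge R$. Finally, each term of $g$ has at least two factors in $\cA(a,R)$.
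\end{proof}

The next lemma is a form of Hartogs' theorem.

\begin{lemma}\label{l:hart}
Let $H$ be holomorphic on an open subset of $\C^d$, with $dH\ne0$ where $H$ is real. Let $\Theta$ be holomorphic and $\cT$-valued on $\{\im H\ne0\}$. Then the set $S$ of points across which $\Theta$ does not extend holomorphically is a union of connected components of level sets of $H$.
\end{lemma}

\begin{proof}
The set $S$ is closed. Take local coordinates $(H,w)$, with $H$ near a real number $k$ and $|w|<1$. It is enough to show that if $\Theta$ extends across $(k,0)$, then it extends across $\{k\}\times\{|w|<1\}$.

Expand $\Theta=\sum_j\Theta_j(H,w)$ in homogeneous polynomials in $w$, and fix a seminorm of $\cT$. The functions $v_j(H)=j^{-1}\log\sup_{|w|\le1}\|\Theta_j(H,w)\|$, $j\ge1$, are subharmonic and uniformly bounded above near $k$. Also $\limsup v_j(H)\le0$ when $H$ is not real. By the mean value inequality and dominated convergence, $\limsup v_j\le0$ locally uniformly. So the series converges locally uniformly for $H$ near $k$ and $|w|<1$.
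\end{proof}

The following property of the leaves lets us pass from tubes to the domains $U(a)$.

\begin{lemma}\label{l:geom}
Let $\xi\in L_k$, with $\re s>0$ and $\theta\ne0$. Then there are points of $L_k$ arbitrarily close to $\xi$ at which $\re s$ is larger and $|\theta|$ is smaller.
\end{lemma}

\begin{proof}
If $k=0$ then $\xi_d=0$, and we simply shrink $\theta$. Let $k\ne0$. After a real horizontal rotation, $\theta=\theta_1\eb_1+\theta_d\eb_d$ with $\theta_1\ge0$. The equation of the leaf gives $kX_d>0$, and shows that $k\theta_d$ is a negative multiple of $\im s$. Hence
\[
X_1\theta_1=\tfrac12\im s-X_d\theta_d
\]
is a positive multiple of $\im s$. If $\theta_1=0$, then $\im s=0$ and $\theta=0$. So $\theta_1>0$, and $X_1$ has the sign of $\im s$. Consequently $A=k(\theta_1X_d-\theta_dX_1)$ is positive.

Move along the leaf by varying $s$, with $\eta_2,\dots,\eta_{d-1}$ fixed. Then $d\xi_d=-k\gamma s^{-2}ds$ and $\eta_1d\eta_1=\frac12ds-\xi_d\,d\xi_d$. This gives
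\[
\tfrac12\,d|\theta|^2=\im(\Xi\,ds),\qquad\Xi=\frac1{\eta_1}\Big(\frac{\theta_1}2+\frac{\gamma A}{s^2}\Big).
\]
There is a direction with $\re ds>0$ and $\im(\Xi\,ds)<0$, unless $\Xi=i\lambda$ with $\lambda\ge0$. In that event,
\[
\tfrac12\theta_1+\gamma As^{-2}=-\lambda\theta_1+i\lambda X_1.
\]
Since $\re s>0$, the sign of $\im s^{-2}$ is opposite to that of $\im s$. So the imaginary parts force $\im s=0$. Then the left side is positive and the right side is not.
\end{proof}

\begin{proposition}\label{p:first}
If $a<a_0$ and $\psi\in\cA(a,a)$, then $\psi\in\cA(a)$.
\end{proposition}

\begin{proof}
Put $r=a/1000$ and $\delta=r/100$. We show that $\psi\in\cA(a,R)$ implies $\psi\in\cA(a,R+\delta)$. By Lemma \ref{l:prod}, $g\in\cA(2a,R+a)$. So \eqref{duh} extends $\hat\psi$ to $U(a,R+a)\setminus\Sigma$. Let $S\subset U(a,R+a)$ be the singular set of Lemma \ref{l:hart}, with $H=\Omega$. It does not meet $U(a,R)$.

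Suppose that $\xi^0\in S\cap L_k$, and consider the closed set
\[
\{\xi\in S\cap L_k:\ \re s\ge\re s^0,\ |\theta|\le|\theta^0|\}.
\]
This set is bounded. Indeed, for large $|X|$ the leaf is a graph $\xi_d=k+O(|X|^{-2})$ over $\eta$. Shrinking $\im\eta$ then joins $\xi$ to $U(a,R)$ within $L_k\cap U(a,R+a)$, so $\xi\notin S$. Hence $|\theta|$ attains a positive minimum on the set. By Lemma \ref{l:hart}, nearby points of $L_k$ lie in $S$, and this contradicts Lemma \ref{l:geom}. So $S$ is empty.

It remains to prove rapid decay for $|\theta|\le R+\delta$ and large $|X|$. Rapid decay is already known where $|\theta|\le R-\delta$. Since $\Omega=c\xi_d+O(|X|^{-1})$, it also follows from \eqref{duh} where $|\theta_d|\ge\delta$ and $|\theta|\le R+a/2$. At any other point, we may assume that $\im\eta=\theta_1\eb_1$ with $|\theta_1-R|\le2\delta$. Consider the analytic disc
\[
\zeta\mapsto\xi+\zeta\eb_1+(2\zeta+i\zeta^2/r)\eb_d,\qquad|\zeta|\le r,
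\]
which lies in $|\theta|<R+a/2$. At a boundary point with $\im\zeta=\lambda r$, the component $\theta_d$ has increased by $r(1+2\lambda-2\lambda^2)$. If $\lambda\ge-\frac14$, the new $\theta_d$ is at least $\frac38r-\delta\ge\delta$. If $\lambda<-\frac14$, the new $\theta$ satisfies
\[
|\theta|^2\le(R+2\delta-r/4)^2+16r^2<(R-\delta)^2.
\]
So the whole boundary lies where rapid decay is known, and the maximum principle applies.
\end{proof}

\begin{lemma}\label{l:ext}
Let $f\in\cA(a)$ solve \eqref{lin} with $g\in\cA(b)$, where $b>a$. Then $\hat f$ extends holomorphically to $U(b)\setminus(Z_{a_0}\cup Z_1)$. If it extends to $U(b)$, then $f\in\cA(b)$.
\end{lemma}

\begin{proof}
Formula \eqref{duh} extends $\hat f$ off $\Sigma$. Let $\xi\in L_k\cap U(b)$. Move $\rho$ to $1$ along a path in $\{\re\rho>-b^2\}$ which avoids $-a_0^2$ and $-1$. Set $\xi_d=k(1+\gamma/s)$, keep $\eta_2,\dots,\eta_{d-1}$ fixed, and solve continuously for $\eta_1$. This joins $\xi$ to $U(a)$ within the leaf, so Lemma \ref{l:hart} gives the extension. The last statement holds because $U(b',R)\setminus U(a/2,R)$ is relatively compact in $U(b)$ when $b'<b$ and $R<\infty$.
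\end{proof}

Lemmas \ref{l:prod} and \ref{l:ext} improve $a$ to $\min(2a,a_0)$. Starting from Proposition \ref{p:first}, we conclude that
\begin{equation}\label{a0}
\psi\in\cA(a_0).
\end{equation}

\subsection{Removal of the Singularities}

Only the quadrics $Z_{a_0}$ and $Z_1$ remain. The first carries the tail of a solitary wave, so it can be removed for $u$ but not for $\psi$.

Call $\xi$ \emph{admissible} if $\eta_2,\dots,\eta_{d-1},\xi_d$ are real and $\xi_d\ne0$, and write $\zeta=\eta_1$. At such points,
\begin{equation}\label{adm}
\im\rho=2\re\zeta\,\im\zeta,\qquad\im\Omega=\frac{n\xi_d\im\rho}{|1+\rho|^2}.
\end{equation}

\begin{lemma}\label{l:pole}
Let $\Theta$ be holomorphic and $\cT$-valued in a neighborhood of $Z_a$, with $Z_a$ removed. Suppose that $|\Theta(t,\xi)|\le C_t|\re\zeta|^{-\kappa}$ for all $t$ and all admissible $\xi$ near some admissible point of $Z_a$. Then $\Theta$ has a pole of order at most $\kappa$ along all of $Z_a$.
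\end{lemma}

\begin{proof}
Fix $t$ and the real coordinates. Then $\Theta$ has an isolated singularity at a point $\zeta_0\in i\R\setminus\{0\}$. Apply the mean value inequality to $\log|\Theta|$ on the disc of radius $|\zeta-\zeta_0|/2$ about $\zeta$. This gives $|\Theta|\le C|\zeta-\zeta_0|^{-\kappa}$. The Laurent coefficients are holomorphic in the remaining coordinates, so those of order above $\kappa$ vanish for nearby complex values as well. Thus $(\rho+a^2)^{\lfloor\kappa\rfloor}\Theta$ extends across one point of $Z_a$. By Lemma \ref{l:hart} with $H=\rho$, it extends across all of them.
\end{proof}

In the bounded case, the required bounds will follow directly from \eqref{duh}. In the coherent case we must first confine the solution horizontally. Let $\cP(b)$ be the set of $f\in\cA(b,b)$ such that, for every $b'<b$ and every $\alpha$,
\[
|\partial^\alpha f|\le C\jt^Ne^{-b'|y|}\qquad\text{for some }C,N.
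\]
We have $\cP(a)\cdot\cP(b)\subset\cP(a+b)$. If $f\in\cP(b)$ and $b'<b$, then $\int e^{b'|y|}|f|\,dx$ grows at most polynomially. To see this, split the integral at $|z|=C\jt$ with $C$ large, and use $f\in\cA(b,b)$ on the outer part.

\begin{lemma}\label{l:up}
Let $b\le1$, and let $f\in\cA(b,b)$ solve \eqref{lin} with $g\in\cP(b)$. Suppose that the supremum over $x$ of each derivative of $f$ grows at most polynomially. Then $f\in\cP(b)$.
\end{lemma}

\begin{proof}
Let $b'<b''<b$. For admissible $\xi$ with $|\im\zeta|\le b''$, formulas \eqref{duh} and \eqref{adm} give
\[
|\hat f|\le C\jt^N(1+|X|)^{4N+4}\,|\xi_d\re\zeta\,\im\zeta|^{-N-1}.
\]
The function $\log|\hat f|$ is subharmonic in $\zeta$, and $\log|\re\zeta\,\im\zeta|$ is locally integrable. So on $\im\zeta=b'$ the factors $\re\zeta$ and $\im\zeta$ may be dropped. Put $\tilde f=e^{b'y_1}(4-\Delta)^{-N'}f$, with $N'$ large. The part of $\tilde f$ with frequencies $|\xi_d|>\ep$ then has $L^2$ norm at most $C\jt^N\ep^{-N-1}$.

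Since $|\tilde f|\le Ce^{|t|-\delta|x|}$, the part of $\tilde f$ in $|z|>L=C\jt$ is bounded in $L^2$. The projection of the rest to $|\xi_d|\le\ep$ has norm at most $C\sqrt{\ep L}\,\|\tilde f\|_{L^2}$. Choosing $\ep$ to be a small multiple of $1/L$, we find that $\|\tilde f\|_{L^2}$ grows at most polynomially. The same holds with any horizontal direction in place of $y_1$. Interpolation with the polynomial bounds on derivatives completes the proof.
\end{proof}

\begin{lemma}\label{l:pin}
In the coherent case, $\psi\in\cP(a_0)$, and there is $a_*>a_0$ such that
\begin{equation}\label{32}
\int_{-T}^T\int e^{a_*|y|}q\,dx\,dt\le CT^{3/2},\qquad T\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Return for a moment to the original frame. By \eqref{a0}, formula \eqref{Itheta} holds for $|\theta|<a_0$, and $I_\theta(0)$ is locally bounded there. Take $\theta=(\theta',\pm1/T)$ with $|\theta'|<a_0$ and $T$ large. The first case of \eqref{Itheta} applies for the upper sign, and the second for the lower sign. In both, $|\Lambda|\ge n/T$ and $e^{-\Lambda\tau}\ge1$ on the range of integration. Since $q\ge0$, we obtain
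\[
\int_{-T}^T\int_{|z|\le2cT}e^{\theta'\cdot y}q\,dx\,dt\le CT.
\]
The region $|z|>2cT$ contributes a bounded amount, because $q\le C_\ep e^{\ep|t|-2a|x-ct\eb_d|}$ for every $a<a_0$. Therefore
\begin{equation}\label{linear}
\int_{-T}^T\int e^{a|y|}q\,dx\,dt\le C_aT\qquad\text{for all }a<a_0.
\end{equation}
By \eqref{equiv}, \eqref{temp} and interpolation, $\psi\in\cP(a_0/2)$. So $g\in\cP(a_0)$, and Lemma \ref{l:up} gives $\psi\in\cP(a_0)$. Thus $q\in\cP(2a_0)$, and the left side of \eqref{linear} is polynomial in $T$ for $a=\frac32a_0$. H\"older's inequality between this bound and \eqref{linear}, with $a$ close to $a_0$, gives \eqref{32}.
\end{proof}

\begin{proposition}\label{p:all}
We have $u\in\cA(b)$ for every $b$.
\end{proposition}

\begin{proof}
Let $b_1=\min(2a_0,1)$. By \eqref{a0} and Lemmas \ref{l:prod} and \ref{l:ext}, $\hat\psi$ is holomorphic on $U(b_1)\setminus Z_{a_0}$. We claim that it has at most a simple pole. Consider admissible points near one on $Z_{a_0}$ at which $|X|$ is small. There $|\im\Omega|\ge C^{-1}|\re\zeta|$, by \eqref{adm}.

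In the bounded case, \eqref{duh} gives $|\hat\psi|\le C|\re\zeta|^{-1}$. In the coherent case, $W$ solves \eqref{lin} with source $-nq_z$, and $|\hat q|\le\int e^{a_*|y|}q\,dx$ at these points. So \eqref{duh} and \eqref{32} give $|\hat W|\le C_t|\re\zeta|^{-3/2}$. The same bound holds for $\hat\psi=(\hat W+\hat q)/(1+\rho)$. In both cases Lemma \ref{l:pole} proves the claim.

Since $\Omega$ vanishes on $Z_{a_0}$, the right side of \eqref{ode} is regular there. Thus $\hat u$ is holomorphic on $U(b_1)$, and $u\in\cA(b_1)$.

The source $g_t$ is a linear combination of the components of
\begin{equation}\label{vec}
\mathbf u=(u,\nabla u,\cD u,\nabla\cD u).
\end{equation}
Its coefficients lie in $\cA(a_0)$, and also in $\cP(a_0)$ in the coherent case. So $u\in\cA(b)$ implies $g_t\in\cA(b+a_0)$, and repeated use of Lemma \ref{l:ext} gives $u\in\cA(1)$. In the coherent case, repeated use of Lemma \ref{l:up} then gives $u\in\cP(1)$ and $g_t\in\cP(1+a_0)$.

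In both cases, therefore, the transform of $g_t$ grows at most polynomially in $t$ at admissible points near one on $Z_1$ with $|X|$ small. By \eqref{duh}, \eqref{adm} and Lemma \ref{l:pole}, $\hat u$ has a pole of finite order along $Z_1$. Suppose that the order is positive. In the equation
\[
(1+\rho)(\partial_t-ic\xi_d)\hat u+in\xi_d\hat u=\widehat{g_t},
\]
only the term $in\xi_d\hat u$ can have a pole of that order. This is impossible, since $\xi_d$ does not vanish identically on $Z_1$. So $u\in\cA(1+a_0)$. No obstruction to the iteration remains.
\end{proof}

\subsection{Proof of Theorems \ref{t:coh} and \ref{t:bdd}}

We first show that $u$ vanishes ahead of the wave. Put $\delta=a_0/2$, $r=\delta/4$ and $\ep=c\delta/8$. Then $|g_t|\le Ce^{\ep|t|-\delta|x|}|\mathbf u|$, with $\mathbf u$ as in \eqref{vec}.

Let $\eta$ be real, let $\mu=(1+|\eta|^2)^{1/2}$, and let $\im\xi_d=b>0$ with $|b-\mu|\ge r$. Then
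\[
|1+\rho|=|\xi_d-i\mu|\,|\xi_d+i\mu|\ge r(1+|\xi|^2)^{1/2}.
\]
For large $b$ it follows that $\im\Omega\ge cb/2$. By \eqref{ode} and \eqref{duh},
\begin{equation}\label{ahead}
|\hat{\mathbf u}(t,\xi)|\le C|\widehat{g_t}(t,\xi)|+C\int_{-\infty}^te^{-cb(t-\tau)/2}|\widehat{g_t}(\tau,\xi)|\,d\tau,
\end{equation}
with $C$ independent of $b$ and $\eta$. Fix a large $b_0$, and set
\[
b_j=b_0+j\delta/2,\qquad N_j=\sup_te^{-(j+1)\ep|t|}\|e^{b_jz}\mathbf u(t)\|_{L^2}.
\]
These numbers are finite by Proposition \ref{p:all}. For $b\in\{b_j,b_{j+1},b_{j+2}\}$, we have $\|e^{bz}g_t\|_{L^2}\le CN_je^{(j+2)\ep|t|}$ and $(j+2)\ep\le cb/4$.

For each $\eta$, estimate \eqref{ahead} applies either at $b_{j+1}$, or at both $b_j$ and $b_{j+2}$. In the second case, the $L^2_z$ norm with weight $e^{b_{j+1}z}$ is controlled by the other two, by H\"older's inequality. Hence $N_{j+1}\le CN_j$, with $C$ independent of $j$. Letting $j\to\infty$, we find that $u=0$ for $z>C+c|t|/4$.

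In the original frame, this says that $u=0$ when $t\le0$ and $z>C-\frac34c|t|$. So on any bounded set in space, $u$ vanishes for $t\le-T$, with $T$ depending on the set, and $u=\int_{-T}^tu_t\,d\tau$. Regard $p(x)=u_t(\cdot,x)$ as an element of $L^2(-\infty,0)$. The equation for $u$ gives
\[
\|\Delta p\|\le C(\|p\|+\|\nabla p\|)
\]
on bounded sets, and $p$ vanishes on a half-space. The unique continuation theorem \cite[Section 17.2]{Hor} applies to such vector-valued functions, since its Carleman estimate may be summed over an orthonormal basis. Hence $u=0$ for $t\le0$. The hypotheses are invariant under translation along the line $x=ct\eb_d$, so $u\equiv0$. This proves Theorem \ref{t:bdd}.

In the coherent case, we now have $\psi=\Psi(x-ct\eb_d)$, with $\Psi$ smooth and exponentially decaying. By \eqref{Weq}, $W=\gamma\Psi$, that is,
\begin{equation}\label{prof}
(a_0^2-\Delta)\Psi=q\ge0.
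\end{equation}
So $\Psi>0$. By \eqref{weq}, $w=e^{n\Psi/2}-1$ is a positive decaying solution of $\Delta w+f(w)=0$, where $f$ is smooth, $f(0)=0$ and $f'(0)=-a_0^2<0$. By the theorem of Gidas, Ni and Nirenberg \cite{GNN}, $w$ is radially decreasing about some point. This proves Theorem \ref{t:coh}. \qed

\section{Long Time Behavior}\label{s:long}

We return to the setting of Section \ref{s:loc}, in the original frame. Let $\psi$ be as in Theorem \ref{t:main}, extended by $\psi(0)$ for $t<0$.

\subsection{Invariant Measures}

Let $\cK$ be the set of functions on $\R$ whose values are states, and which are Lipschitz into $L^2$ with a fixed large constant. It is a compact metrizable space. By Lemma \ref{l:ell}, it contains $\cX$ and all translates of $\psi$. For a density $f$, write $[f]$ for its integral over $[0,1]\times[0,1]^d$, viewed as a function on $\cK$.

Let $\chi:\R\to[0,1]$ be Lipschitz. Define measures on $\cK\setminus\{0\}$ by
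\[
\int f\,d\nu_T=\frac1T\int_0^T\!\!\int\chi\Big(\frac{z-\beta t}T\Big)f(\psi^{t,x})\,dx\,dt.
\]
A function $f\in C_c(\cK\setminus\{0\})$ is bounded by a multiple of the squared $L^2$ norm on a fixed space-time box. Hence
\begin{equation}\label{count}
\sup_t\int|f(\psi^{t,x})|\,dx<\infty.
\end{equation}
So along a subsequence of any $T_k\to\infty$, the measures $\nu_T$ converge vaguely to a Radon measure $\nu$. It is supported in $\cX$, and by \eqref{count} it is invariant under translations of space and time. By lower semicontinuity, the measure $\mu=[\En]\,\nu$ has mass at most $E_0$.

\begin{proposition}\label{p:erg}
Almost every element of $\cX\setminus\{0\}$, with respect to $\nu$, is coherent with some velocity $v$. Moreover,
\begin{equation}\label{speed}
\int(v_d-\beta)\,d\mu=\int[F-D-\beta\En]\,d\nu.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the $\sigma$-algebra of Borel sets which are invariant under spatial translations. On $\mathcal I$, the measures $\mu$ and $\nu$ have the same null sets. For a density $f$ and an $\mathcal I$-measurable function $G$, we have the mass transport identity
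\begin{equation}\label{mtp}
\int G\,[f]\,d\nu=\int\frac GE\Big(\int_0^1\!\!\int f\,dx\,dt\Big)\,d\mu.
\end{equation}
To prove it, write $E$ as the integral of the spatial translates of $[\En]$, insert $E/E$ on the left, and use the invariance of $\nu$. Apply \eqref{mtp} to a time translate of $\En$. Since $E$ is conserved, it shows that $\mu$ is invariant on $\mathcal I$ under time translations.

For $\alpha\in(0,1)$, let $z_\alpha(t)$ be the least height below which a fraction $\alpha$ of the energy lies. By \eqref{energy} and Lemma \ref{l:ell},
\begin{gather*}
\int_0^1|z_\alpha(t)-z_\alpha(t')|\,d\alpha\le C|t-t'|,\\
\int_0^1\big(z_\alpha(1)-z_\alpha(0)\big)\,d\alpha=\frac1E\int_0^1\!\!\int(F-D)\,dx\,dt.
\end{gather*}
The increment $z_\alpha(1)-z_\alpha(0)$ is invariant under spatial translations, and is integrable for $\mu\times d\alpha$. By Birkhoff's theorem, for almost every solution and almost every $\alpha$, the ratio $z_\alpha(j)/j$ has one and the same limit $v_\alpha$ as the integer $j$ tends to $+\infty$ and to $-\infty$.

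Now $z_\alpha$ is nondecreasing in $\alpha$. So $v_\alpha$ is nondecreasing in $\alpha$, by letting $j\to+\infty$, and nonincreasing, by letting $j\to-\infty$. It is therefore a constant, $v_d$. The same argument applies in each horizontal direction. This gives \eqref{coherent} for integer times, and the Lipschitz bound gives it for all times. Finally, the mean of $v_d$ is the mean of the increment, so \eqref{speed} follows from \eqref{mtp}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\emph{Part (1).} Take $\chi$ supported in $[0,1]$ and positive in $(0,1)$. Let $\tilde\chi(r)=\int_0^r\chi$, and consider $\int\tilde\chi((z-\beta t)/T)\,\En\,dx$. At $t=0$, this tends to zero as $T\to\infty$. At $t=T$, by hypothesis, it is bounded below by a positive constant along a sequence $T_k\to\infty$. By \eqref{energy} and Lemma \ref{l:ell}, its increment is
\[
\frac1T\int_0^T\!\!\int\chi\Big(\frac{z-\beta t}T\Big)(J_d-\beta\En)\,dx\,dt=\int[F-D-\beta\En]\,d\nu_T+O(T^{-1}).
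\]
On $\cK$, the function $[F]$ is bounded and continuous, by \eqref{trud}. The functions $[D]$ and $[\En]$ are lower semicontinuous. So $[F-D-\beta\En]$ is upper semicontinuous and bounded above. By \eqref{equiv}, and because $\beta>n$, it is nonpositive near $0$. Its positive part thus has compact support in $\cK\setminus\{0\}$, and we may pass to the limit:
\[
\int[F-D-\beta\En]\,d\nu>0.
\]
By Proposition \ref{p:erg} and Theorem \ref{t:coh}, the solitary waves of speed greater than $\beta$ have positive measure. Choose one of them, $\psi_*$, in the support of $\nu$. If $f\in C_c(O\setminus\{0\})$ is nonnegative and $f(\psi_*)>0$, then $\int f\,d\nu_{T_k}$ has a positive limit along the subsequence. With \eqref{count}, this gives the asserted density.

\emph{Part (2).} Let $\mathcal O\subset\cX\setminus\{0\}$ be the compact set of limit points of $\psi^{t,\Gamma(t)}$ as $t\to\infty$. Each $\tilde\psi\in\mathcal O$ comes with a limiting path $\tilde\Gamma$, defined on $\R$. This path has $\tilde\Gamma_d'\ge\beta$, and the local $L^2$ norm of $\tilde\psi$ is bounded below along it. If $\tilde\psi$ is coherent, then $\tilde\Gamma(t)=vt+o(t)$, so $v_d\ge\beta$, and $\tilde\psi$ is a solitary wave. The set $\mathcal S$ of solitary waves in $\mathcal O$ is closed. Indeed, their speeds are bounded, and a limit of them is a traveling wave, hence coherent.

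Let $\sigma$ be any limit of the probability measures $\frac1T\int_0^T\delta_{\psi^{t,\Gamma(t)}}\,dt$. It is supported in $\mathcal O$. Form $\nu$ with $\chi\equiv1$, along a subsequence of the same times. By construction, the integral over $|x|<1$ of the spatial translates of $\sigma$ is at most $\nu$. The solutions which are not coherent form a translation invariant null set for $\nu$, and hence for $\sigma$. So $\sigma(\mathcal S)=1$.

It follows that the time average of the distance from $\psi^{t,\Gamma(t)}$ to $\mathcal S$ tends to zero. The distance therefore tends to zero along a set of density one. We note that this proof applies equally to an element of $\cX$, in either direction of time.

\emph{Part (3).} We must show that $\mathcal O=\mathcal S$. Use Lemma \ref{l:mono} with $\kappa=(\beta-n)/3$; this fixes $\varepsilon_0$. Take $\omega$ so close to $\eb_d$ that $\omega\cdot\Gamma'\ge n+2\kappa$, and set
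\[
\mathcal M_r(t)=\int\Phi\big(\omega\cdot(x-\Gamma(t))-r\big)\,\En\,dx.
\]
For $r>0$ and large $t_1<t_2$, the lemma gives
\begin{align*}
\mathcal M_r(t_2)&\le\mathcal M_{r+\kappa(t_2-t_1)}(t_1)+Ce^{-\delta r},\\
\mathcal M_{-r-\kappa(t_2-t_1)}(t_2)&\le\mathcal M_{-r}(t_1)+Ce^{-\delta r}.
\end{align*}
The first inequality shows that $\limsup_{t\to\infty}\mathcal M_r\le Ce^{-\delta r}$. The second shows that $\limsup\mathcal M_{-r'}\le\liminf\mathcal M_{-r}+Ce^{-\delta r}$ for all $r'>r$. Hence $\limsup(\mathcal M_{-r'}-\mathcal M_{-r})\le Ce^{-\delta r}$.

Let $\tilde\psi\in\mathcal O$. By lower semicontinuity, and using $d$ independent vectors $\omega$, its energy density satisfies
\begin{equation}\label{unif}
\int_{|x-\tilde\Gamma(t)|>r}\En\,dx\le Ce^{-\delta'r}\qquad\text{for all }t\in\R,\ r>0.
\end{equation}
Repeat the regularity step of Proposition \ref{p:loc}, with $\tilde\Gamma(t)$ in place of $vt$. By \eqref{Wint}, the local $L^2$ norms of $W$ are $O(e^{-\delta''|x-\tilde\Gamma(t)|})$, and $\tilde\psi$ is bounded in $H^2$, uniformly in $t$. By \eqref{Weq}, the integrable function $\overline W(y)=\int W\,dz$ does not depend on $t$.

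Suppose that $\tilde\psi^{t_k,\tilde\Gamma(t_k)}$ converges to a solitary wave with profile $\Psi$ and speed $c$. By the uniform bounds, translates of $\overline W$ converge weakly to the positive function $\gamma\int\Psi\,dz$. So $\overline W$ is itself a translate of that function. By \eqref{a0} and \eqref{prof}, its exponential rate of decay is exactly $(1-n/c)^{1/2}$. All such solitary waves thus have the same speed $c\ge\beta$.

Apply part (2) to $\tilde\psi$, in both directions of time. By \eqref{unif}, there is a constant $C$ such that, for every $L>0$,
\[
|\tilde\Gamma(t+L)-\tilde\Gamma(t)-cL\eb_d|\le C
\]
for all $t$ outside a set of density zero. Averaging in $t$ and letting $L\to\infty$, we get $\tilde\Gamma(t)/t\to c\eb_d$ as $t\to\pm\infty$. With \eqref{unif}, this shows that $\tilde\psi$ is coherent. By Theorem \ref{t:coh}, it is a solitary wave. \qed

\section{Discussion}\label{s:disc}

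For $m=1$, we have shown that the fast structures of the magma equation are its radial solitary waves. The radial form, which is an ansatz in numerical work and in \cite{ASWY}, is here a conclusion. Several questions remain.

First, Theorem \ref{t:main} is not a complete soliton resolution. It says nothing about structures with vertical speed at most $n$, and it does not identify the data for which the hypothesis of part (1) holds. Nor does it prove that solitary waves are stable. We cannot exclude a solution which repeatedly leaves them and returns, and this is why part (1) gives only a set of times of positive upper density.

Second, for $m\ne1$, and in particular for constant bulk viscosity, we have proved only Theorem \ref{t:bdd}. The continuation argument is insensitive to $m$. What is missing is the conservation law \eqref{Weq} with a source of one sign. We used it to exclude horizontal drift, in Proposition \ref{p:loc} and Lemma \ref{l:pin}, and to obtain radial symmetry. For $m\ne1$ it acquires a cubic error term.

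Finally, in dimension three we assumed two-sided bounds on the porosity. They serve to bound the energy flux and the pressure in terms of the energy, as Trudinger's inequality does in the plane. We do not know whether they can be removed.

\begin{thebibliography}{99}

\bibitem{ASWY} D.~M. Ambrose, G.~Simpson, J.~D. Wright and D.~G. Yang, \emph{Existence theory for magma equations in dimension two and higher}, Nonlinearity 31 (2018), 4724--4745.

\bibitem{BBK} M.~Bachmayr, S.~Boisser\'ee and L.~M. Kreusser, \emph{Analysis of nonlinear poroviscoelastic flows with discontinuous porosities}, arXiv:2302.12166.

\bibitem{BL} V.~Barcilon and O.~M. Lovera, \emph{Solitary waves in magma dynamics}, J. Fluid Mech. 204 (1989), 121--133.

\bibitem{CMPS} R.~C\^ote, C.~Mu\~noz, D.~Pilod and G.~Simpson, \emph{Asymptotic stability of high-dimensional Zakharov--Kuznetsov solitons}, Arch. Ration. Mech. Anal. 220 (2016), 639--710.

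\bibitem{DJKM} T.~Duyckaerts, H.~Jia, C.~Kenig and F.~Merle, \emph{Soliton resolution along a sequence of times for the focusing energy critical wave equation}, Geom. Funct. Anal. 27 (2017), 798--862.

\bibitem{FHRY} L.~G. Farah, J.~Holmer, S.~Roudenko and K.~Yang, \emph{Asymptotic stability of solitary waves of the 3D quadratic Zakharov--Kuznetsov equation}, Amer. J. Math. 145 (2023).

\bibitem{FH} R.~Froese and I.~Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. 87 (1982), 429--447.

\bibitem{Gia} M.~Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{GNN} B.~Gidas, W.-M. Ni and L.~Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, in Mathematical Analysis and Applications, Part A, Academic Press, 1981, 369--402.

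\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{KV} P.~Kuchment and B.~Vainberg, \emph{On absence of embedded eigenvalues for Schr\"odinger operators with perturbed periodic potentials}, Comm. Partial Differential Equations 25 (2000), 1809--1826.

\bibitem{MM} Y.~Martel and F.~Merle, \emph{Asymptotic stability of solitons for subcritical generalized KdV equations}, Arch. Ration. Mech. Anal. 157 (2001), 219--254.

\bibitem{McK} D.~McKenzie, \emph{The generation and compaction of partially molten rock}, J. Petrol. 25 (1984), 713--765.

\bibitem{MP} C.~Mu\~noz and G.~Ponce, \emph{Breathers and the dynamics of solutions in KdV type equations}, Comm. Math. Phys. 367 (2019), 581--598.

\bibitem{SS84} D.~R. Scott and D.~J. Stevenson, \emph{Magma solitons}, Geophys. Res. Lett. 11 (1984), 1161--1164.

\bibitem{SS86} D.~R. Scott and D.~J. Stevenson, \emph{Magma ascent by porous flow}, J. Geophys. Res. 91 (1986), 9283--9296.

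\bibitem{SS11} G.~Simpson and M.~Spiegelman, \emph{Solitary wave benchmarks in magma dynamics}, J. Sci. Comput. 49 (2011), 268--290.

\bibitem{SSW07} G.~Simpson, M.~Spiegelman and M.~I. Weinstein, \emph{Degenerate dispersive equations arising in the study of magma dynamics}, Nonlinearity 20 (2007), 21--49.

\bibitem{SSW10} G.~Simpson, M.~Spiegelman and M.~I. Weinstein, \emph{A multiscale model of partial melts: 2. Numerical results}, J. Geophys. Res. 115 (2010), B04411.

\bibitem{SW} G.~Simpson and M.~I. Weinstein, \emph{Asymptotic stability of ascending solitary magma waves}, SIAM J. Math. Anal. 40 (2008), 1337--1391.

\bibitem{Tao} T.~Tao, \emph{A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ. Equ. 4 (2007), 1--53.

\bibitem{Tru} N.~S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. 17 (1967), 473--483.

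\bibitem{WS} C.~Wiggins and M.~Spiegelman, \emph{Magma migration and magmatic solitary waves in 3-D}, Geophys. Res. Lett. 22 (1995), 1289--1292.

\end{thebibliography}

\end{document}
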